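\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lk}{lk}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hred}{\widetilde{\mathsf H}}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{A Hajnal--Szemer\'edi theorem for DP coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kierstead, Kostochka and Xiang extended equitable coloring to the DP (correspondence) setting. They proved that $3\Delta^2$ colors suffice for graphs with maximum degree $\Delta$ and asked whether a linear number does. We find the exact answer: every graph with maximum degree at most $\Delta$ is strongly equitably DP $k$-colorable for all $k\ge 2\Delta+1$. This is sharp for every $\Delta\ge1$. We also show that $\Delta+2$ colors suffice when the graph has at least $2^{10}\Delta^8$ vertices, and this number of colors is sharp as well.
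\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. For a graph $G=(V,E)$ we write $|G|$ for its order, $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and $\Delta(G)$ for its maximum degree. Let $[n]:=\{1,\dots,n\}$.

This paper has three aims: (a) to find the exact number of colors needed for equitable DP coloring of graphs with given maximum degree, (b) to show that for large graphs this number is only one more than for ordinary equitable coloring, and (c) to propose a sharp bound for the orders in between. We first recall the background.

\subsection{Equitable coloring and its list versions}

A proper $k$-coloring is \emph{equitable} if the sizes of any two of its $k$ color classes differ by at most one. The subject is built around the following theorem, conjectured by Erd\H os.

\begin{thm}[Hajnal and Szemer\'edi \cite{HSz}, 1970]\label{thm:HS}
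If $k\ge\Delta(G)+1$, then $G$ has an equitable $k$-coloring.
\end{thm}

Confirming a conjecture of Kuchukova, Perkins and Povill \cite{KPP}, Birken \cite{Bi} recently showed that the class sizes can be prescribed arbitrarily, provided that they sum to $|G|$ and none exceeds $|G|/(\Delta(G)+1)$.

When colors are chosen from lists, only upper bounds on the class sizes can be expected. A coloring is \emph{$m$-bounded} if it uses no color more than $m$ times. Kostochka, Pelsmajer and West \cite{KPW} considered $\lceil |G|/k\rceil$-bounded colorings from lists of size $k$, and conjectured the corresponding extension of Theorem~\ref{thm:HS}. Kierstead, Kostochka and Xiang \cite{KKX1} sharpened the requirement. Given $k$ and $m=\lceil |G|/k\rceil$, an $m$-bounded coloring of $G$ is \emph{strongly $m$-bounded} if at most $|G|\bmod k$ colors are used exactly $\lfloor |G|/k\rfloor+1$ times. If only $k$ colors are available, then this is the same as being equitable.

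\subsection{Equitable and strongly equitable DP colorability}

DP coloring was introduced by Dvo\v r\'ak and Postle \cite{DP}. We use the terminology of \cite{KKX}. Let $\Gamma$ be a finite set of colors. A \emph{cover} $H$ of $G$ gives each vertex $v$ a list $H(v)\subseteq\Gamma$, and is itself a graph on the \emph{nodes} $(v,\alpha)$ with $\alpha\in H(v)$. For each $uv\in E$, the edges of $H$ between the nodes of $u$ and the nodes of $v$ form a matching, and $H$ has no other edges. We write $H(u,v)(\alpha)=\beta$ when $(u,\alpha)$ and $(v,\beta)$ are adjacent. The cover is a \emph{$k$-cover} if all lists have size $k$, and it is \emph{plain} if all lists are equal.

A \emph{partial $H$-coloring} is a function $f$ on a subset of $V$ such that the pairs $(v,f(v))$ form an independent set of nodes of $H$. We identify $f$ with this set, so $|f|$ is the number of colored vertices. If $|f|=|G|$, then $f$ is an \emph{$H$-coloring}. List coloring is the case in which the matchings join exactly the equal colors.

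Let $m=\lceil|G|/k\rceil$. The graph $G$ is \emph{equitably DP $k$-colorable (EDP $k$-colorable)} if it has an $m$-bounded $H$-coloring for every $k$-cover $H$. It is \emph{strongly equitably DP $k$-colorable (SEDP $k$-colorable)} if it has a strongly $m$-bounded $H$-coloring for every $k$-cover $H$. These notions are due to Kierstead, Kostochka and Xiang, who observed that neither $K_{\Delta+1}$ nor $K_{\Delta,\Delta}$ is EDP $2\Delta$-colorable and proved the following upper bound.

\begin{thm}[Kierstead, Kostochka and Xiang \cite{KKX}, 2026]\label{thm:KKX}
If $k$ is a positive integer and $k\ge3\Delta(G)^2$, then $G$ is SEDP $k$-colorable.
\end{thm}

Let $g(\Delta)$ be the least $k_0$ such that all graphs with maximum degree at most $\Delta$ are EDP $k$-colorable for all $k\ge k_0$, and define $g_{se}(\Delta)$ in the same way for SEDP colorability. In \cite[Section 6]{KKX} it is asked whether these functions are $O(\Delta)$, and it is noted that even $g(3)$ was only known to lie between $7$ and $27$. It is also conjectured there that every $n$-vertex graph with maximum degree less than $n/2$ is EDP $n$-colorable.

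\subsection{Results}

Our main theorem is the exact DP analog of Theorem~\ref{thm:HS}. It places no restriction on the degree, the order or the lists.

\begin{thm}\label{thm:main}
If $k\ge2\Delta(G)+1$, then $G$ is SEDP $k$-colorable.
\end{thm}

Together with the examples above, this settles the questions just mentioned.

\begin{cor}\label{cor:g}
For all $\Delta\ge1$ we have $g(\Delta)=g_{se}(\Delta)=2\Delta+1$. Every $n$-vertex graph with maximum degree less than $n/2$ is EDP $n$-colorable.
\end{cor}

The same method gives a DP analog of Birken's theorem.

\begin{thm}\label{thm:sizes}
Let $H$ be a plain cover of an $n$-vertex graph $G$ with common list $[k]$. Let $a_1,\dots,a_k$ be positive integers with sum $n$, each at most $n/(2\Delta(G)+1)$. Then $G$ has an $H$-coloring that uses each color $i$ exactly $a_i$ times.
\end{thm}

The graphs that need $2\Delta+1$ colors are small. Indeed, for each $\Delta$ only finitely many graphs need more than $\Delta+2$.

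\begin{thm}\label{thm:large}
Let $\Delta\ge1$ and $k\ge\Delta+2$. Every graph $G$ with $\Delta(G)\le\Delta$ and $|G|\ge2^{10}\Delta^8$ is SEDP $k$-colorable.
\end{thm}

Here $\Delta+2$ cannot be replaced by $\Delta+1$, whatever the bound on the order; see \cite[Example 6]{KKX} or Example~\ref{ex:main} below.

\subsection{Organization}

Section~\ref{sec:ex} gives the examples that show sharpness. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:complex}--\ref{sec:main}. Its outline, in which a bound on Laplacian eigenvalues is combined with a topological version of Hall's theorem, follows Aharoni, Berger and Meshulam \cite{ABM}. Both steps have to be sharpened. In Section~\ref{sec:complex} we show that the complex of partial $H$-colorings and its links are highly connected, by comparing their Laplacians with an operator that depends on $G$ and the list sizes but not on the matchings. In Section~\ref{sec:hall} we prove a Hall-type lemma that needs only one dimension per color, however large the color classes are. Section~\ref{sec:main} derives Theorems~\ref{thm:main} and~\ref{thm:sizes}. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large} by a probabilistic argument, and Section~\ref{sec:end} lists open problems.

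\subsection{Notation}

For disjoint $A,B\subseteq V$, let $\|A,B\|$ be the number of edges between $A$ and $B$. Let $N[v]:=N(v)\cup\{v\}$. We abbreviate $A\cup\{x\}$ and $A\smallsetminus\{x\}$ to $A+x$ and $A-x$. The disjoint union of graphs $G$ and $G'$ is $G+G'$, and $K(A,B)$ is the complete bipartite graph with parts $A$ and $B$. The domain of $f$ is $\dom(f)$, addition modulo $k$ on $[k]$ is $\oplus$, and $\|\cdot\|_2$ is the Euclidean norm.

\section{Examples}\label{sec:ex}

One construction gives all the lower bounds that we need. It adds cliques to the complete bipartite graph of \cite[Example 5]{KKX}.

\begin{example}[Cliques and a complete bipartite graph]\label{ex:main}
Let $\Delta,m\ge1$ and $k\ge\Delta+1$. If
\[
mk\le(m+1)(\Delta+1)-2,
\]
then some graph $G$ with $|G|=mk$ and $\Delta(G)\le\Delta$ is not EDP $k$-colorable.
\end{example}

\begin{proof}
Put $n':=mk-(m-1)(\Delta+1)$. Then $2\le k\le n'\le2\Delta$, so there are disjoint nonempty sets $A,B$ of size at most $\Delta$ with $|A|+|B|=n'$. Let $G$ be the disjoint union of $K(A,B)$ and $m-1$ copies of $K_{\Delta+1}$. Let $H$ be the plain cover with list $[k]$ that matches equal colors on the cliques and has $H(u,v)(\alpha)=\alpha\oplus1$ for $u\in A$ and $v\in B$.

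Suppose $f$ is an $m$-bounded $H$-coloring. Then each color is used exactly $m$ times, and at most $m-1$ times on the cliques. So $f(A)\cup f(B)=[k]$. As $0<|f(A)|<k$, there is $\alpha\in f(A)$ with $\alpha\oplus1\notin f(A)$. Now $\alpha\oplus1\in f(B)$, a contradiction.
\end{proof}

Taking $m=1$ and $k=2\Delta$ shows that Theorems~\ref{thm:main} and~\ref{thm:sizes} are sharp. If $k=\Delta+1$, then every $m$ is allowed, so the number of colors in Theorem~\ref{thm:large} is sharp. Taking $k=\Delta+2$ and $m=\Delta-1$ shows that the bound on the order in Theorem~\ref{thm:large} must be at least quadratic in $\Delta$.

\section{The complex of partial colorings}\label{sec:complex}

A \emph{complex} $\K$ is a nonempty family of subsets of a finite ordered set that is closed under taking subsets. Its members, including $\emptyset$, are \emph{faces}. The \emph{link} of a face $\sigma$ is
\[
\lk_{\K}(\sigma):=\{\tau:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\K\}.
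\]
Let $\C_s(\K)$ be the real vector space that has the faces of size $s$ as an orthonormal basis. For $x\in\sigma$, put $[\sigma:\sigma-x]:=(-1)^j$, where $j$ is the number of elements of $\sigma$ preceding $x$, and let $\partial\sigma:=\sum_{x\in\sigma}[\sigma:\sigma-x](\sigma-x)$. The homology of $\partial$ at $\C_s(\K)$ is the reduced homology group $\Hred_{s-1}(\K)$. Define
\[
\eta(\K):=\min\{s\ge0:\Hred_{s-1}(\K)\ne0\},
\]
with $\eta(\K)=\infty$ if there is no such $s$.

The partial $H$-colorings of $G$ form a complex $\K(H)$. For a complete graph with a plain cover that matches equal colors, this is a chessboard complex \cite{BLVZ}. For ordinary and list colorings, such complexes have been used in Tverberg-type problems \cite{En,BB}. We need a bound that holds for every cover and remains sharp when the lists are much shorter than the degrees.

We begin with an inequality about $G$ alone. The \emph{token graph} $F_s(G)$ has the $s$-subsets of $V$ as vertices, two of them being adjacent if their symmetric difference is an edge of $G$ \cite{FM}. Thus $S$ has degree $\|S,V\smallsetminus S\|$ in $F_s(G)$. Given $0<\rho<1$ and $S\subseteq V$, put
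\[
w_S(v):=\begin{cases}(1-\rho)^2&\text{if $v\in S$,}\\ \rho^2&\text{if $v\notin S$.}\end{cases}
\]
The next lemma bounds the signless Laplacian of $F_s(G)$. Splitting this operator into stars is a familiar device in the study of Quantum Max Cut (see \cite{APS}), and Bakshi, Basu, Kothari and Li \cite{BBKL} proved that its largest eigenvalue is at most $|E|+s$. For our purpose the freedom to choose $\rho$ is essential.

\begin{lem}\label{lem:token}
For every $0<\rho<1$ and every real function $\psi$ on the $s$-subsets of $V$,
\[
\sum_{SS'\in E(F_s(G))}\bigl(\psi(S)+\psi(S')\bigr)^2\le 2\sum_S\psi(S)^2\sum_{v\in V}(d(v)+1)w_S(v).
\]
\end{lem}

\begin{proof}
Fix $v\in V$ and put $D:=d(v)+1$. Let $E_v$ be the set of edges $SS'$ of $F_s(G)$ such that $v$ lies in exactly one of $S$ and $S'$. For an $s$-set $S$, let
\[
x_S:=\frac{|S\cap N[v]|}{D}\quad\text{and}\quad
\ell_S:=\frac1D\sum_{u\in N[v]}w_S(u)=x_S(1-\rho)^2+(1-x_S)\rho^2.
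\]
Consider $SS'\in E_v$ with $v\in S$. Then $x_S=x_{S'}=:x$ and $\ell_S=\ell_{S'}=:\ell$, where $0<x<1$. Set
\[
A:=\ell+w_S(v)=\ell+(1-\rho)^2\quad\text{and}\quad B:=\ell+w_{S'}(v)=\ell+\rho^2.
\]
Expanding gives
\[
(1-x)B+xA=2\ell\quad\text{and}\quad AB=\ell+\bigl(\ell-\rho(1-\rho)\bigr)^2\ge\ell.
\]
Hence $\frac{1-x}{2A}+\frac{x}{2B}=\frac{\ell}{AB}\le1$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\bigl(\psi(S)+\psi(S')\bigr)^2\le\frac{2A}{1-x}\,\psi(S)^2+\frac{2B}{x}\,\psi(S')^2.
\end{equation}
A set $S$ lies in $D(1-x_S)$ edges of $E_v$ if $v\in S$, and in $Dx_S$ edges of $E_v$ otherwise. So summing \eqref{eq:CS} over $E_v$ yields
\[
\sum_{SS'\in E_v}\bigl(\psi(S)+\psi(S')\bigr)^2
\le2\sum_S\psi(S)^2\Bigl(\sum_{u\in N[v]}w_S(u)+(d(v)+1)w_S(v)\Bigr).
\]
Now sum over $v$. On the left, each edge of $F_s(G)$ is counted twice. On the right, the expressions in large parentheses add up to $2\sum_v(d(v)+1)w_S(v)$.
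\end{proof}

\begin{lem}\label{lem:laplace}
Let $H$ be a cover of $G$, let $s\ge0$, and let $0<\rho<1$. Suppose that every $s$-set $S\subseteq V$ satisfies
\begin{equation}\label{eq:M}
M(S):=\sum_{v\in V\smallsetminus S}|H(v)|-2\sum_{v\in V}(d(v)+1)w_S(v)>0.
\end{equation}
Then $\Hred_{s-1}(\K(H))=0$.
\end{lem}

\begin{proof}
Suppose not. Then there is a nonzero $\phi=\sum_f\phi(f)f\in\C_s(\K(H))$ that is a cycle and is orthogonal to all boundaries. So $\partial\phi=0$ and $\partial^*\phi=0$, where $\partial^*$ is the adjoint of $\partial$.

Below, $f$ and $f'$ denote faces of size $s$. Let $a(f)$ be the number of faces of size $s+1$ containing $f$. If $|f\cap f'|=s-1$, put $\varepsilon(f,f'):=[f:f\cap f'][f':f\cap f']$, and say that the pair $\{f,f'\}$ \emph{clashes} if $f\cup f'$ is not a face. If $f\cup f'$ is a face, then $[f\cup f':f][f\cup f':f']=-\varepsilon(f,f')$, so the terms with $\phi(f)\phi(f')$ in $\|\partial\phi\|_2^2$ and in $\|\partial^*\phi\|_2^2$ cancel. Therefore
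\begin{equation}\label{eq:form}
0=\|\partial\phi\|_2^2+\|\partial^*\phi\|_2^2
=\sum_f\bigl(s+a(f)\bigr)\phi(f)^2+2\sum_{\{f,f'\}\text{ clashes}}\varepsilon(f,f')\phi(f)\phi(f').
\end{equation}

If $\{f,f'\}$ clashes, then the two nodes in the symmetric difference of $f$ and $f'$ either belong to the same vertex of $G$ or are adjacent in $H$. The clashes of the first kind, together with the term $s\sum_f\phi(f)^2$, contribute
\[
\sum_{e}\ \sum_{v\notin\dom(e)}\Bigl(\ \sum_{\substack{f\supset e\\ \dom(f)=\dom(e)+v}}[f:e]\,\phi(f)\Bigr)^2\ge0
\]
to \eqref{eq:form}, where $e$ ranges over the faces of size $s-1$.

For an $s$-set $S\subseteq V$, put
\[
\psi(S):=\Bigl(\sum_{\dom(f)=S}\phi(f)^2\Bigr)^{1/2}.
\]
In a clash of the second kind, $\dom(f)$ and $\dom(f')$ are adjacent in $F_s(G)$. Fix an edge $SS'$ of $F_s(G)$, say $S'=S-u+v$. The edges of $H$ between the nodes of $u$ and $v$ form a matching. So each face with domain $S$ clashes with at most one face with domain $S'$, and vice versa. By the Cauchy--Schwarz inequality, these clashes contribute at least $-2\psi(S)\psi(S')$ to \eqref{eq:form}.

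Finally, if $\dom(f)=S$, then each edge between $S$ and $V\smallsetminus S$ prevents at most one node from being added to $f$. Thus $a(f)\ge\sum_{v\notin S}|H(v)|-\|S,V\smallsetminus S\|$. As $\|S,V\smallsetminus S\|$ is the degree of $S$ in $F_s(G)$, these estimates and Lemma~\ref{lem:token} give
\[
0\ge\sum_S\psi(S)^2\sum_{v\notin S}|H(v)|-\sum_{SS'\in E(F_s(G))}\bigl(\psi(S)+\psi(S')\bigr)^2\ge\sum_SM(S)\psi(S)^2>0,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:conn}
Let $\Delta\ge0$ and $t\ge1$ be integers. Let $G$ be an $n$-vertex graph with $\Delta(G)\le\Delta$, let $H$ be a cover of $G$ whose lists all have size at least $t$, and let $f$ be a partial $H$-coloring.
\begin{enumerate}[label=(\alph{enumi})]
\item If $t\le2\Delta+1$, then $\displaystyle\eta(\lk_{\K(H)}(f))\ge\frac{nt-(2\Delta+1)|f|}{2\Delta+2}$.
\item If $t\ge2\Delta+2$, then $\eta(\lk_{\K(H)}(f))\ge n-|f|$.
\end{enumerate}
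\end{thm}

\begin{proof}
Set $h:=2\Delta+2$, $Z:=\dom(f)$, $z:=|f|$ and $G':=G-Z$. The link of $f$ is $\K(H')$, where $H'$ is the cover of $G'$ formed by the nodes that have no neighbor in $f$. Every $v\in V(G')$ satisfies
\[
|H'(v)|\ge t-\|\{v\},Z\|\quad\text{and}\quad 2(d_{G'}(v)+1)\le h-2\|\{v\},Z\|.
\]
Let $s\ge0$ be an integer smaller than the claimed bound. In both cases $z+s<n$. It suffices to find $\rho$ for which $G'$, $H'$ and $s$ satisfy \eqref{eq:M}. Consider an $s$-set $S\subseteq V(G')$, and put $U:=V(G')\smallsetminus S$, so that $|U|=n-z-s\ge1$. Then
\begin{equation}\label{eq:Mbound}
M(S)\ge|U|(t-h\rho^2)-(1-2\rho^2)\|U,Z\|-sh(1-\rho)^2.
\end{equation}

\emph{Case 1:} $t\le h-1$. Take $\rho:=t/h$ and put $y:=\Delta+1-t$. Substituting $\rho=\frac12-\frac yh$ gives
\[
(1-\rho)(h-1-t)-\Delta(1-2\rho^2)=\frac{(4\Delta+2)y^2+hy}{h^2}\ge\frac{y^2+y}{h}\ge0,
\]
where the last inequality holds because $y$ is an integer. Since $0\le\|U,Z\|\le\Delta z$ and $h-1-t\ge0$, it follows, whatever the sign of $1-2\rho^2$, that
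\[
(1-2\rho^2)\|U,Z\|\le(1-\rho)(h-1-t)z.
\]
Also $t-h\rho^2=(1-\rho)t$ and $h(1-\rho)^2=(1-\rho)(h-t)$. So \eqref{eq:Mbound} yields
\[
\frac{M(S)}{1-\rho}\ge(n-z-s)t-(h-1-t)z-(h-t)s=nt-(h-1)z-hs>0.
\]
This proves (a).

\emph{Case 2:} $t\ge h$. Take $\rho<1$ with $2\rho^2\ge1$ and $s(1-\rho)\le1$. By \eqref{eq:Mbound},
\[
M(S)\ge h(1-\rho^2)-sh(1-\rho)^2=h(1-\rho)\bigl(1+\rho-s(1-\rho)\bigr)>0.
\]
This proves (b).
\end{proof}

The denominator in (a) cannot be lowered to $2\Delta+1$. If $G$ is a perfect matching and $H$ is the plain $2$-cover that matches equal colors, then $\K(H)$ is homotopy equivalent to a sphere and $\eta(\K(H))=n/2$. This is why we need links. In the numerator, a vertex colored by $f$ costs only $2\Delta+1$, and the lemma of the next section lets us treat all but one vertex of each color class in this way.

\section{A Hall-type lemma}\label{sec:hall}

The topological Hall theorem of Aharoni and Haxell \cite{AH}, in the homological form due to Meshulam \cite{Me}, finds a face that meets each of several given sets. We need a face that has many elements in each set, and we may use a face that already handles all the sets but one. The last part of the proof below is the standard homological version of Sperner's lemma.

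Let $I:=\{0,1,\dots,p\}$. Let $\K$ be a complex whose ground set is the disjoint union of sets $W_i$, $i\in I$, and let $b_i$, $i\in I$, be positive integers. A face $\sigma$ \emph{fills} $i$ if $|\sigma\cap W_i|\ge b_i$. For $T\subseteq I$, put $W_T:=\bigcup_{i\in T}W_i$ and $\K_T:=\{\sigma\in\K:\sigma\subseteq W_T\}$.

\begin{lem}\label{lem:hall}
Suppose that
\begin{enumerate}[label=(\alph{enumi})]
\item some face $\sigma^*$ fills every $i\in[p]$; and
\item whenever $0\in T\subseteq I$ and $\sigma\in\K_T$ fills no index, $\eta(\lk_{\K_T}(\sigma))\ge|T|$.
\end{enumerate}
Then some face fills every $i\in I$.
\end{lem}

\begin{proof}
Call a face \emph{good} if it fills at least one index. The \emph{order complex} of a family of sets is the complex of its chains under inclusion. If $0\in T$, let $\Y_T$ be the order complex of the good faces of $\K_T$. If $0\notin T$, let $\Y_T$ be the order complex of the good subsets of $\sigma^*\cap W_T$. Then $\Y_{T'}\subseteq\Y_T$ whenever $T'\subseteq T$. First we show that
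\begin{equation}\label{eq:Y}
\eta(\Y_T)\ge|T|\quad\text{for all nonempty }T\subseteq I.
\end{equation}
If $0\notin T$, then $\sigma^*\cap W_T$ is good by (a). So $\Y_T$ is a cone, and \eqref{eq:Y} holds.

Suppose $0\in T$. Start with the order complex of all nonempty faces of $\K_T$. This is the barycentric subdivision of $\K_T$, so it has $\eta\ge|T|$ by (b) with $\sigma=\emptyset$. Delete its vertices that are not good faces one by one, in order of nondecreasing size. Let $\Y$ be the complex just before $\sigma$ is deleted. All proper subsets of $\sigma$ are gone, since they are not good, and all faces of $\K_T$ properly containing $\sigma$ are still present. Hence the link $\mathcal L$ of the vertex $\sigma$ in $\Y$ is the barycentric subdivision of $\lk_{\K_T}(\sigma)$, and $\eta(\mathcal L)\ge|T|$ by (b). The Mayer--Vietoris sequence for $\Y-\sigma$ and the cone over $\mathcal L$ contains the exact segment
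\[
\Hred_j(\mathcal L)\longrightarrow\Hred_j(\Y-\sigma)\longrightarrow\Hred_j(\Y).
\]
So $\eta(\Y-\sigma)\ge\min\{\eta(\mathcal L),\eta(\Y)\}$. At the end we are left with $\Y_T$. This proves \eqref{eq:Y}.

Next we choose $\zeta_T\in\C_{|T|}(\Y_T)$ for all $T\subseteq I$, by induction on $|T|$, so that $\zeta_\emptyset$ is the empty face and
\begin{equation}\label{eq:zeta}
\partial\zeta_T=\sum_{i\in T}[T:T-i]\,\zeta_{T-i}.
\end{equation}
This is possible since the right side of \eqref{eq:zeta} is a cycle in $\C_{|T|-1}(\Y_T)$, and so is a boundary by \eqref{eq:Y}.

Label each good face with the least index that it fills. The labeling is a simplicial map from $\Y_I$ to the complex $2^I$ of all subsets of $I$, and it sends $\Y_T$ into $2^T$. Let $\lambda$ be the induced chain map. We claim that $\lambda(\zeta_T)=T$ for all $T$. This is clear for $T=\emptyset$. Otherwise, $\lambda(\zeta_T)$ is a multiple of $T$, and by \eqref{eq:zeta} and induction its boundary is $\partial T\ne0$; so the multiple is $1$.

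In particular $\lambda(\zeta_I)\ne0$, so some chain of good faces carries all the labels in $I$. The largest face in this chain fills every index.
\end{proof}

\section{General graphs with given maximum degree}\label{sec:main}

We now combine Theorem~\ref{thm:conn} and Lemma~\ref{lem:hall}. The result is that a partial coloring can be replaced by a larger one without changing the number of times that certain specified colors are used.

\begin{lem}\label{lem:extend}
Let $\Delta\ge0$ be an integer, let $G$ be an $n$-vertex graph with $\Delta(G)\le\Delta$, and let $H$ be a $k$-cover of $G$. Let $a_1,\dots,a_k$ be positive integers, each at most $n/(2\Delta+1)$, with $\sum_ia_i\le n$. Let $0\le p<k$, and let $\gamma_1,\dots,\gamma_p$ be distinct colors. If some partial $H$-coloring uses $\gamma_i$ exactly $a_i$ times for each $i\in[p]$, then so does some partial $H$-coloring $f$ with $|f|=a_1+\dots+a_k$.
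\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:hall} to $\K:=\K(H)$. For $i\in[p]$, let $W_i$ be the set of nodes with color $\gamma_i$, and let $b_i:=a_i$. Let $W_0$ be the set of all other nodes, and let $b_0:=a_{p+1}+\dots+a_k$. Condition (a) holds by hypothesis.

For (b), suppose $0\in T\subseteq I$. Put $J:=[p]\smallsetminus T$ and $t:=k-|J|$. Since $p<k$,
\[
|T|=p+1-|J|\le t.
\]
Now $\K_T=\K(H')$, where $H'$ is obtained from $H$ by deleting the nodes with colors $\gamma_j$, $j\in J$. All lists of $H'$ have size at least $t$. If $\sigma\in\K_T$ fills no index, then
\begin{equation}\label{eq:size}
|\sigma|+|T|\le\sum_{i\in T}b_i=\sum_{i\in[k]\smallsetminus J}a_i\le\min\Bigl\{n,\frac{nt}{2\Delta+1}\Bigr\}.
\end{equation}
If $t\ge2\Delta+2$, then Theorem~\ref{thm:conn}(b) and \eqref{eq:size} give $\eta(\lk_{\K_T}(\sigma))\ge n-|\sigma|\ge|T|$. Otherwise $|T|\le t\le2\Delta+1$, and Theorem~\ref{thm:conn}(a) and \eqref{eq:size} give
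\[
\eta(\lk_{\K_T}(\sigma))\ge\frac{nt-(2\Delta+1)|\sigma|}{2\Delta+2}\ge\frac{(2\Delta+1)|T|}{2\Delta+2}>|T|-1.
\]
As $\eta$ is an integer or $\infty$, condition (b) holds in this case too.

So some face fills every index. Let $f$ be a subset of it with exactly $b_i$ nodes in each $W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
We show by induction on $p\le k$ that some partial $H$-coloring with colors in $[p]$ uses each $i\in[p]$ exactly $a_i$ times. For $p=0$, take the empty coloring. To pass from $p$ to $p+1$, apply Lemma~\ref{lem:extend} to the $(p+1)$-cover formed by the nodes with colors in $[p+1]$, with the numbers $a_1,\dots,a_{p+1}$ and with $\gamma_i=i$. For $p=k$, all $n$ vertices are colored.
\end{proof}

For arbitrary lists we do not know in advance which colors will have the largest classes, so we choose them by an extremal argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
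Set $\Delta:=\Delta(G)$ and let $H$ be a $k$-cover of $G$. Write $|G|=mk-b$ with $m\ge1$ and $0\le b<k$. It suffices to find an $m$-bounded $H$-coloring in which at most $k-b$ colors are used exactly $m$ times.

\smallskip
\emph{Case 1:} $b\le\Delta$. Call a set $R\subseteq\Gamma$ \emph{feasible} if $|R|\le k$ and some partial $H$-coloring uses each color of $R$ either $m$ or $m-1$ times, the latter for at most $b$ colors of $R$. The empty set is feasible. Let $R$ be a feasible set of maximum size, put $p:=|R|$, and fix a $k$-set $\Lambda$ with $R\subseteq\Lambda\subseteq\Gamma$.

Let $G':=G+K_b$. Then $|G'|=mk$ and $\Delta(G')\le\Delta$. Extend $H$ to a $k$-cover $H'$ of $G'$ by giving each new vertex the list $\Lambda$ and matching equal colors on the new edges. Take a partial coloring witnessing that $R$ is feasible, and put each color of $R$ that it uses only $m-1$ times on a different new vertex. This gives a partial $H'$-coloring that uses each color of $R$ exactly $m$ times. We claim that
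\begin{equation}\label{eq:full}
\text{some $H'$-coloring $f'$ of $G'$ uses each color of $R$ exactly $m$ times.}
\end{equation}
If $p=k$, then the partial coloring just constructed already colors all $mk$ vertices. If $p<k$, apply Lemma~\ref{lem:extend} to $G'$ and $H'$ with $a_1=\dots=a_k=m$; this is allowed since $k\ge2\Delta+1$ gives $m\le|G'|/(2\Delta+1)$. This proves \eqref{eq:full}.

Let $f$ be the restriction of $f'$ to $G$. The new clique receives $b$ distinct colors from $\Lambda$, and at least $b-(k-p)$ of them lie in $R$. Hence $f$ uses each color of $R$ either $m$ or $m-1$ times, at most $b$ of them $m-1$ times, and at most $p-(b-(k-p))=k-b$ of them $m$ times.

It remains to check that $f$ uses each color $\gamma\notin R$ fewer than $m$ times. If $p=k$, then $\gamma$ is not used at all. If $p<k$ and $\gamma$ is used at least $m$ times, then uncoloring its surplus vertices shows that $R+\gamma$ is feasible, contradicting the choice of $R$.

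\smallskip
\emph{Case 2:} $b>\Delta$. Choose a set $X$ of $k-b$ vertices. Then $|G-X|=(m-1)k$, so $G-X$ has an $(m-1)$-bounded coloring from the restriction of $H$: this is trivial if $m=1$, and follows from Case 1 otherwise. Extend this coloring to $X$ one vertex at a time, using distinct colors on $X$. At each step at most $\Delta+|X|-1<k$ colors are forbidden, so this succeeds. The resulting coloring is $m$-bounded, and only the $k-b$ colors that appear on $X$ can be used $m$ times.
\end{proof}

\section{Large graphs with given maximum degree}\label{sec:large}

In this section we prove Theorem~\ref{thm:large}. We reserve two colors for each vertex of a sparse set $U$, color the other vertices at random, and use the reserved colors to correct the class sizes. The random coloring is adapted from the proof by Cambie, Cames van Batenburg, Davies and Kang \cite{CCDK} that the fractional correspondence packing number is at most $\Delta+1$. For the correction we use the following classical result.

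\begin{thm}[Rado \cite{Ra}, 1942]\label{thm:rado}
Let $(A_v)_{v\in V}$ be a finite family of subsets of a matroid. If $\bigcup_{v\in X}A_v$ has rank at least $|X|$ for every $X\subseteq V$, then the family has a system of distinct representatives that is independent in the matroid.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Theorem~\ref{thm:main}, we may assume $k\le2\Delta$. Then $n:=|G|\ge4k^8$. Let $H$ be a $k$-cover of $G$. By adding edges to $H$, assume that all its matchings are perfect. Let $U$ be a maximal set of vertices at pairwise distance at least $3$. Then $|U|\ge n/(\Delta^2+1)\ge n/k^2$, and the sets $N[u]$, $u\in U$, are disjoint.

We maintain lists $L(v)\subseteq H(v)$, starting with $L(v)=H(v)$, and process the vertices one at a time, beginning with those of $U$.
\begin{enumerate}[label=(\Alph{enumi})]
\item To process $u\in U$, replace $L(u)$ by a uniformly random $2$-subset of $H(u)$. For each $w\in N(u)$, delete from $L(w)$ the two colors matched to this subset.
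\item Once $U$ has been processed, take an unprocessed vertex $v$ with $|L(v)|$ maximum. Choose $\alpha\in L(v)$ uniformly at random and replace $L(v)$ by $\{\alpha\}$. For each unprocessed $w\in N(v)$, delete from $L(w)$ one random color $\beta_w$. It is chosen so that $\beta_w$ is uniformly distributed on $L(w)$, and $\beta_w=H(v,w)(\alpha)$ whenever $H(v,w)(\alpha)\in L(w)$.
\end{enumerate}
The choice of $\beta_w$ in (B) is possible: the last requirement forces any given color of $L(w)$ with probability at most $1/|L(v)|\le1/|L(w)|$, and the remaining probability can be distributed so as to make $\beta_w$ uniform.

Each vertex has at most one neighbor in $U$, and $k\ge\Delta+2$. So after the steps (A), and throughout the steps (B), each unprocessed vertex has more colors in its list than it has unprocessed neighbors. Thus no list becomes empty. At the end, $|L(u)|=2$ for $u\in U$, $|L(v)|=1$ for $v\notin U$, and
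\begin{equation}\label{eq:any}
\text{every choice of colors from the final lists is an $H$-coloring.}
\end{equation}

Let $x_v\in\mathbb R^\Gamma$ be the uniform distribution on the current list $L(v)$, and let $\xi_{v,j}$ be its change in step $j$. Given the past, a list that changes is replaced by a random subset of a fixed size, in which all its colors are equally likely to survive. Hence each $x_v$ is a martingale. In particular, a vertex $v\notin U$ ends with each color of $H(v)$ with probability $1/k$, and $\sum_j\Ex\|\xi_{v,j}\|_2^2\le1$.

Let $y\in\mathbb R^\Gamma$ be the sum of the final vectors $x_v$ over $v\notin U$. At most $\Delta+1\le k$ lists change in any step. So by the orthogonality of martingale increments and the Cauchy--Schwarz inequality,
\[
\Ex\|y-\Ex y\|_2^2=\sum_j\Ex\Bigl\|\sum_{v\notin U}\xi_{v,j}\Bigr\|_2^2\le k\sum_{v\notin U}\sum_j\Ex\|\xi_{v,j}\|_2^2\le kn.
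\]
For each $2$-set $P\subseteq\Gamma$, let $z(P)$ be the number of $u\in U$ with $L(u)=P$. The vector $z$ is a sum of $|U|$ independent random unit vectors, so $\Ex\|z-\Ex z\|_2^2\le n$. Fix an outcome of the process with
\begin{equation}\label{eq:outcome}
k\|y-\Ex y\|_2^2+k^2\|z-\Ex z\|_2^2\le2k^2n.
\end{equation}

For $R\subseteq\Gamma$, let
\[
N_R:=|\{v\in V:L(v)\subseteq R\}|=\sum_{\alpha\in R}y(\alpha)+\sum_{P\subseteq R}z(P).
\]
We claim that
\begin{equation}\label{eq:NR}
N_R\le|R|\,n/k\quad\text{whenever }1\le|R|\le k-1.
\end{equation}
Put $j:=|R|$. Since $j(k-j)\ge k-1$,
\[
\Ex N_R\le(n-|U|)\frac jk+|U|\frac{j(j-1)}{k(k-1)}=\frac{jn}k-|U|\frac{j(k-j)}{k(k-1)}\le\frac{jn}k-\frac n{k^3}.
\]
On the other hand, by the Cauchy--Schwarz inequality, \eqref{eq:outcome} and $n\ge4k^8$,
\[
N_R-\Ex N_R\le\sqrt k\,\|y-\Ex y\|_2+k\|z-\Ex z\|_2\le2k\sqrt n\le\frac n{k^3}.
\]
This proves \eqref{eq:NR}.

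Write $n=qk+r$ with $0\le r<k$. Consider the matroid on $\Gamma\times[q+1]$ in which a set is independent if it has at most $r$ elements in $\Gamma\times\{q+1\}$, and let $A_v:=L(v)\times[q+1]$. Take a nonempty $X\subseteq V$, and put $R:=\bigcup_{v\in X}L(v)$ and $j:=|R|$. The rank of $\bigcup_{v\in X}A_v$ is $qj+\min\{j,r\}$. If $j\ge k$, then this is at least $n\ge|X|$. Otherwise it is at least $jn/k\ge N_R\ge|X|$ by \eqref{eq:NR}. So Theorem~\ref{thm:rado} gives an independent system of distinct representatives. Color each vertex with the first coordinate of its representative. By \eqref{eq:any} this is an $H$-coloring. It uses no color more than $q+1$ times, and at most $r$ colors exactly $q+1$ times, as required.
\end{proof}

\section{Concluding remarks}\label{sec:end}

1. We expect that Example~\ref{ex:main} gives the true threshold for every order divisible by $k$.

\begin{conjecture}\label{conj}
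If $|G|=mk$ and $(m+1)(\Delta(G)+1)\le|G|+1$, then $G$ is EDP $k$-colorable.
\end{conjecture}

Theorem~\ref{thm:main} proves this for $m=1$, and Theorem~\ref{thm:large} proves it when $m$ is large in terms of $\Delta(G)$. We have not proved it for the values of $m$ in between. The inequality is the one in the conjecture of Bollob\'as and Eldridge \cite{BE} and Catlin \cite{Ca} on packing $G$ with a graph of maximum degree $m$.

\medskip
2. Kierstead and Kostochka \cite{KK} proved an Ore-type strengthening of Theorem~\ref{thm:HS}. Is $G$ SEDP $k$-colorable whenever $d(u)+d(v)<k$ for all edges $uv$? This would be sharp for all complete bipartite graphs, since the proof of Example~\ref{ex:main} shows that $K_{a,b}$ is not EDP $(a+b)$-colorable.

\medskip
3. The proof of Theorem~\ref{thm:main} works with complexes of exponential size. We do not know whether the coloring that it provides can be found in polynomial time.

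\end{document}
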